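# A short proof of the instability of viscous Lane–Emden stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang and Tice proved that Lane–Emden stars with $6/5<\gamma<4/3$ are linearly and nonlinearly unstable for the free boundary Navier–Stokes–Poisson system, with escape time governed by the largest linear growth rate $\lambda$. We give a short, self-contained proof. We construct a single solution that leaves the star at $t=-\infty$, as a convergent power series in $e^{\lambda t}$. Convergence follows from the maximum principle for an ordinary differential operator, and the time translates of this solution give the theorem. The proof uses no nonlinear energy estimates, compatibility conditions or local existence theory. It also covers zero bulk viscosity.

## 1. Introduction

### 1.1 The problem

Fix $K>0$, $6/5<\gamma<4/3$, and shear and bulk viscosities $\varepsilon,\delta\ge0$ with
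$$\mu:=\tfrac43\varepsilon+\delta>0 .$$
In the mass coordinate $x\in[0,M]$, a spherically symmetric viscous star obeys
$$
\begin{gathered}
\rho_t+4\pi\rho^2\partial_x(r^2v)=0,\qquad
v_t+4\pi r^2\partial_xP+\frac{x}{r^2}=16\pi^2\mu r^2\partial_x\big(\rho\,\partial_x(r^2v)\big),\\
P=K\rho^\gamma,\qquad r^3=\frac3{4\pi}\int_0^x\frac{dy}{\rho},
\end{gathered}\tag{1.1}
$$
with boundary conditions
$$
v=0\ \text{ at }x=0,\qquad
\rho=0\ \text{ and }\ P-4\pi\mu\rho\,\partial_x(r^2v)+4\varepsilon\frac vr=0\ \text{ at }x=M. \tag{1.2}
$$
The last condition is the stress-free condition of [10], rewritten using $4\pi\rho\,\partial_x(r^2v)=4\pi r^2\rho\,\partial_xv+2v/r$.

A Lane–Emden star is a steady state $\rho=\rho_0$, $r=r_0$, $v=0$ of finite radius $R$; see [3, 11]. We use $z=r_0(x)\in[0,R]$ as a coordinate and write $'$ for $\partial_z$. The density $\rho_0$ is continuous on $[0,R]$, smooth on $(0,R)$, positive on $[0,R)$ and zero at $R$. The pressure $P_0=K\rho_0^\gamma$ satisfies
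$$
P_0'=-z\rho_0\,g,\qquad g:=\frac{x}{z^3}=\frac{4\pi}{z^3}\int_0^z\rho_0\,y^2\,dy. \tag{1.3}
$$
The function $g$ is continuous and positive on $[0,R]$.

With $\sigma=\rho-\rho_0$, the linearized system is
$$
\begin{gathered}
\sigma_t+4\pi\rho_0^2\partial_x(r_0^2v)=0,\\
v_t+4\pi r_0^2\partial_x\tilde P+\frac{x}{\pi r_0^5}\int_0^x\frac{\sigma}{\rho_0^2}\,dy
=16\pi^2\mu r_0^2\partial_x\big(\rho_0\partial_x(r_0^2v)\big),
\end{gathered}\tag{1.4}
$$
where $\tilde P=\gamma P_0\sigma/\rho_0$. Its boundary conditions, always understood as part of (1.4), are $v=0$ at $x=0$, and $\sigma=0$ and $\tilde P-4\pi\mu\rho_0\partial_x(r_0^2v)+4\varepsilon v/r_0=0$ at $x=M$.

### 1.2 Results

Put $\|(\sigma,v)\|_*^2=\int_0^M(v^2+\sigma^2\rho_0^{-3})\,dx$.

**Theorem 1 (largest growing mode).** *There are $\lambda>0$ and a nonzero pair $(\sigma_*,v_*)$, smooth on $(0,M)$, such that $e^{\lambda t}(\sigma_*,v_*)$ solves (1.4). The functions $v_*/r_0$, $\sigma_*/\rho_0$ and $r_0\partial_x(\sigma_*/\rho_0)$ are continuous on $[0,M]$.*

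*Every solution of (1.4) that is locally $H^1$ in time with respect to $\|\cdot\|_*$ satisfies*
$$\|(\sigma,v)(t)\|_*\le Ce^{\lambda t}\|(\sigma,v)(0)\|_*\qquad(t\ge0).$$

For a solution of (1.1), let $Y_m(t)$ be the sum, over $0\le j\le m$, of the $L^\infty(0,M)$ norms of
$$
1-\frac{r_0}r,\qquad \rho\,\partial_x(r^2\partial_t^jv),\qquad
(\rho r^3\partial_x)^i\Big(\frac{\partial_t^jv}{r}\Big)\quad(i=0,1,2), \tag{1.5}
$$
and of
$$
F,\quad r\partial_xF,\quad \rho_0\partial_x(r^4\partial_xF),\qquad
\text{for } F=\partial_t^j\frac{\sigma}{\rho_0}\ \text{ and } F=\rho\,\partial_x\partial_t^j(r^2v). \tag{1.6}
$$

Jang and Tice measure the data by a high-order energy $\mathcal E$, and the escape by a low-order energy $\mathcal E^0\ge\frac12\int v^2dx$. Their $\mathcal E$ is a sum of weighted square integrals of the functions (1.5)–(1.6). In Section 6 we check that $\mathcal E\le CY_3^2$ whenever $|\sigma|\le\rho_0/10$.

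**Theorem 2 (nonlinear instability).** *Let $\lambda$ be as in Theorem 1. Problem (1.1)–(1.2) has a classical solution on $-\infty<t\le1$ such that*
$$
|\sigma|\le\frac{\rho_0}{10},\qquad Y_m(t)\le C_me^{\lambda t}\ \text{ for every } m,\qquad
\theta:=\Big(\frac12\int_0^M v(x,0)^2dx\Big)^{1/2}>0 .
$$
*For some $\alpha>0$, uniformly in $x$,*
$$(\sigma/\rho_0,\,v)=\alpha e^{\lambda t}(\sigma_*/\rho_0,\,v_*)+O(e^{2\lambda t}).$$

*Consequently, for $0<\iota<\theta$ and $T^\iota=\lambda^{-1}\ln(\theta/\iota)$, the translate $(\sigma^\iota,v^\iota)(t)=(\sigma,v)(t-T^\iota)$ is a solution on $[0,T^\iota+1]$ with*
$$\sqrt{\mathcal E(0)}\le C\iota\qquad\text{and}\qquad\sqrt{\mathcal E^0(T^\iota)}\ge\theta ,$$
*where $C$ does not depend on $\iota$.*

The last assertion follows from the first, since $e^{-\lambda T^\iota}=\iota/\theta$. For $\varepsilon,\delta>0$, Theorems 1 and 2 give the two main theorems of [10], Theorems 1.1 and 1.2, the latter in its precise form Theorem 5.4. Numbering refers to the arXiv version of [10].

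### 1.3 Previous work and what is new

S.-S. Lin [11] proved linear instability without viscosity. The viscous theorem is due to Jang and Tice [10]. Their nonlinear proof follows the bootstrap scheme of Guo and Strauss [6]. It needs estimates for a hierarchy of 24 weighted energies, a Duhamel formula with a boundary corrector, and a construction of data satisfying nonlinear compatibility conditions. Local existence is taken for granted there, as an adaptation of [8].

Cheng, Lin and Wang [4] count the unstable modes for general pressure laws and extend the nonlinear instability result of [10] to that setting. Both papers assume $\varepsilon,\delta>0$. Cao [2] uses a virial argument to show that the support expands for certain data near the star. That result concerns a different boundary condition and is conditional on the global existence of strong solutions. For nonlinear instability without viscosity, see Jang [9] and Lin and Wu [12].

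The contribution of this paper is the proof. Its nonlinear part consists of one ODE estimate (Lemma 5), one contraction (Section 4), and the differentiation of an explicit formula (Section 5). Besides the existence of the star, it uses only the Rellich, Lax–Milgram and Banach fixed point theorems and the inequalities of Poincaré and Hardy. It also gives more than [10]:

- The solutions are constructed, so no well-posedness theorem is assumed.
- The case $\delta=0$ is included, whereas [10] describes $\delta>0$ as critical for both its linear and nonlinear analysis.
- All the unstable solutions lie on one orbit, which converges to the star as $t\to-\infty$.

Exponential series go back to Lyapunov's first method [13]. They underlie the parameterization method [1], which is applied to parabolic equations in [14], and Grenier [5] used truncated series to prove fluid instabilities. The point here is to find an unknown and a norm for which the series converges despite the vacuum, the quasilinear viscosity and the nonlinear boundary condition.

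Two further ideas are borrowed. The construction of $\lambda$ is a compressed form of the variational argument of [7, 10]. Reading the momentum equation as an ODE in time for the density gradient, as in Section 5, is a standard device that also appears in [10].

## 2. Reduction to one scalar equation

Write $\|\cdot\|$ for the supremum norm on $[0,R]$, and set
$$
\Theta=z\partial_z,\qquad D=\frac1{z\rho_0}\partial_z=4\pi z\,\partial_x,\qquad
\Lambda u=D(3u+\Theta u)=\frac{(z^4u')'}{\rho_0z^4}.
$$
Then (1.3) reads $DP_0=-g$.

Let $Z$ be the space of $u\in C^1[0,R]\cap C^2(0,R)$ for which $\Lambda u$ extends continuously to $[0,R]$, with norm $\|u\|_Z=\|u\|+\|\Lambda u\|$. Since $z^4u'=\int_0^z\rho_0\,\Lambda u\,y^4dy$, this is a Banach space, and
$$
|u'(z)|\le Cz\|\Lambda u\|,\qquad \Theta^2u=z^2\rho_0\Lambda u-3\Theta u. \tag{2.1}
$$

Our unknown is the relative change of enclosed volume, $u=(r/z)^3-1$. Given a $C^2$ function $t\mapsto u(t)\in Z$ of small norm, define
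$$
w=1+u,\qquad J=1+u+\tfrac13\Theta u,\qquad r=zw^{1/3},\qquad \rho=\rho_0/J,\qquad v=r_t. \tag{2.2}
$$
Then $(r^3)'=3z^2J$, that is, $\frac{4\pi}3\partial_x(r^3)=1/\rho$. This gives the formula for $r$ in (1.1). Its time derivatives give
$$4\pi\rho\,\partial_x\partial_t^j(r^2v)=\partial_t^{j+1}J/J, \tag{2.3}$$
and the case $j=0$ is the continuity equation.

**The momentum equation.** By (2.3), it reads
$$r_{tt}+zgw^{-2/3}+zw^{2/3}D\big(P_0J^{-\gamma}-\mu\,\partial_t\log J\big)=0 .$$
Multiply by $3w^{2/3}/z$ and put $q=3D\log J=\Lambda u/J$. We obtain
$$
u_{tt}-\frac{2u_t^2}{3w}+3g-w^{4/3}\big(3gJ^{-\gamma}+\gamma P_0J^{-\gamma}q+\mu q_t\big)=0. \tag{2.4}
$$
The linear part of the left side is
$$
Lu=u_{tt}-\mu\Lambda u_t-\gamma P_0\Lambda u+\gamma g\,\Theta u-Wu,\qquad W:=(4-3\gamma)g>0 .
$$
So (2.4) has the form $Lu=N(u)$ with $N=N_0+gN_1+P_0N_2$. Each $N_i$ is a power series in the seven quantities
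$$\mathbf ju=(u,\ u_t,\ u_{tt},\ \Theta u,\ \Theta u_t,\ \Lambda u,\ \Lambda u_t).$$
These series have constant coefficients, converge near $0$, and contain no terms of degree $0$ or $1$. The singular factor $1/\rho_0$ occurs only inside $\Lambda$, which is the reason for our choice of $u$.

**The boundary conditions.** The first two conditions in (1.2) hold automatically. With $b=4\varepsilon/(3\mu)$, the third reads $\partial_t\log(J/w^b)=0$ at $z=R$. It therefore holds if $J=w^b$ at $z=R$. Put
$$a=3(1-b)=3\delta/\mu\ge0,\qquad Bu=Ru'(R)+au(R).$$
Then $J=w^b$ at $z=R$ is equivalent to $Bu=a\,h(u(R))$, where
$$h(u)=\frac{(1+u)^b-1-bu}{1-b}\quad\text{if }b<1,\qquad h=0\quad\text{if }b=1.$$
The function $h$ is analytic near $0$, and $h(0)=h'(0)=0$.

Hence (2.2) is a classical solution of (1.1)–(1.2) whenever
$$
Lu=N(u),\qquad Bu=a\,h(u(R,t)). \tag{2.5}
$$

## 3. The linear problem

For $u=u(z)$ we have $L(e^{kt}u)=e^{kt}L_ku$, where
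$$
\begin{aligned}
L_ku&=(k^2-W)u-(\mu k+\gamma P_0)\Lambda u+\gamma g\,\Theta u\\
&=(k^2-W)u-\frac{\big((\mu k+\gamma P_0)z^4u'\big)'}{\rho_0z^4}.
\end{aligned}\tag{3.1}
$$

Let $H$ be the space of radial $H^1$ functions on the ball of radius $R$ in $\mathbb R^5$, with $\|u\|_H^2=\int_0^R(u^2+u'^2)z^4dz$. Define bounded symmetric forms on $H$ by
$$
\begin{aligned}
I(u,\psi)&=\int_0^R\rho_0u\psi\,z^4dz,\\
V(u,\psi)&=\mu\int_0^Ru'\psi'z^4dz+3\delta R^3u(R)\psi(R),\\
A(u,\psi)&=\int_0^R(\gamma P_0u'\psi'-\rho_0Wu\psi)\,z^4dz,
\end{aligned}
$$
and let $Q_k=k^2I+kV+A$. We write $I[u]=I(u,u)$, and likewise for the other forms. By Poincaré's inequality, $I[u]+V[u]$ is equivalent to $\|u\|_H^2$, also when $\delta=0$.

**Lemma 3.** *Let $k>0$ and $f\in C[0,R]$. Suppose $u\in H$ satisfies $Q_k(u,\psi)=I(f,\psi)$ for all $\psi\in H$. Then $u\in Z$, $L_ku=f$, $Bu=0$, and $\|u\|_Z\le C_k(\|u\|_H+\|f\|)$.*

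*Proof.* Testing with $\psi(z)=\int_z^R\chi$, where $\chi\in C_c^\infty(0,R)$, gives
$$
(\mu k+\gamma P_0)z^4u'=\int_0^z\rho_0\big((k^2-W)u-f\big)y^4dy. \tag{3.2}
$$
By Cauchy–Schwarz, $u'=O(z^{-3/2})$, so $u=O(z^{-1/2})$. Inserting this in (3.2) gives $u'=O(z^{1/2})$. Thus $u\in C^1[0,R]$, with norm at most $C_k(\|u\|_H+\|f\|)$.

Differentiating (3.2) gives $L_ku=f$. The first line of (3.1) then shows that $\Lambda u$ is continuous on $[0,R]$ and obeys the same bound. Finally, testing with $\psi=1$ and using (3.2) at $z=R$ gives $\mu kR^3Bu=0$. ∎

**Lemma 4.** *There are $\lambda>0$ and $0\ne\phi\in Z$ such that $Q_\lambda\ge0$ on $H$, $L_\lambda\phi=0$ and $B\phi=0$.*

*Proof.* For $k>0$, let $e(k)=\inf\{Q_k[u]:u\in H,\ I[u]=1\}$. The function $e(k)-k^2$ is an infimum of affine functions and is at least $-\|W\|$. It is therefore concave and finite, hence continuous, and $e(k)>0$ for large $k$. Since $\gamma<4/3$, we have $A[1]<0$, so $e(k)<0$ for small $k$. Choose $\lambda>0$ with $e(\lambda)=0$. Then $Q_\lambda\ge0$.

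A minimizing sequence is bounded in $H$, because $\lambda V\le Q_\lambda+\|W\|I$. Rellich's theorem and weak lower semicontinuity give $\phi\in H$ with $I[\phi]=1$ and $Q_\lambda[\phi]=0$. As $Q_\lambda\ge0$, it follows that $Q_\lambda(\phi,\cdot)=0$. Now apply Lemma 3. ∎

**Proof of Theorem 1.** Put $u=-\frac3{4\pi r_0^3}\int_0^x\sigma\rho_0^{-2}dy$. This definition and the first equation of (1.4) amount to
$$\sigma/\rho_0=-(u+\tfrac13\Theta u),\qquad v=\tfrac13zu_t. \tag{3.3}$$
The second equation, multiplied by $3/z$, becomes
$$u_{tt}-D\big(\gamma P_0(3u+\Theta u)\big)-4gu=\mu\Lambda u_t,$$
which is $Lu=0$. In terms of the flux $\mathcal F=z^4(\mu u_t'+\gamma P_0u')$, this equation and the stress condition read
$$\mathcal F'=\rho_0z^4(u_{tt}-Wu),\qquad \mathcal F(R)=-3\delta R^3u_t(R). \tag{3.4}$$
Both hold for $u=e^{\lambda t}\phi$. We therefore take
$$\sigma_*=-\rho_0(\phi+\tfrac13\Theta\phi),\qquad v_*=\tfrac13\lambda z\phi .$$
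These are smooth in the interior, where the ODE for $\phi$ has smooth coefficients. The continuity claims follow from $\phi\in Z$ and $r_0\partial_x(\sigma_*/\rho_0)=-\Lambda\phi/(12\pi)$.

Now take any solution in the stated class. Hardy's inequality gives $u\in H$, and an integration by parts gives
$$
\|(\sigma,v)\|_*^2=\frac{4\pi}9\Big(I[u_t]+\int_0^Ru'^2z^4dz+3R^3u(R)^2\Big).
$$
This is equivalent to $I[u_t]+\|u\|_H^2$. Since $Q_\lambda\ge0$, it is also equivalent to
$$E=I[u_t]+\lambda^2I[u]+\lambda V[u]+Q_\lambda[u].$$
In the same way, $\|u_t\|_H^2$ and $I[u_{tt}]$ are locally integrable in time. For almost every $t$ we have $\mathcal F(0)=0$, because $\mathcal F$ is continuous and $\mathcal F/z^2\in L^2$. Hence (3.4) gives
$$I(u_{tt},\psi)+V(u_t,\psi)+A(u,\psi)=0\qquad(\psi\in H).$$
For $\tilde u=e^{-\lambda t}u$, this becomes
$$I(\tilde u_{tt},\psi)+(2\lambda I+V)(\tilde u_t,\psi)+Q_\lambda(\tilde u,\psi)=0 .$$
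Taking $\psi=2(\tilde u_t+\lambda\tilde u)$ yields
$$
\frac d{dt}\big(e^{-2\lambda t}E\big)=-2(\lambda I+V)[\tilde u_t]-2\lambda Q_\lambda[\tilde u]\le0. \tag{3.5}
$$
This proves the growth bound. ∎

The next lemma is the estimate that makes the series converge.

**Lemma 5.** *For each integer $n\ge2$ there is a linear map $S_n:C[0,R]\times\mathbb R\to Z$ such that, with $k=n\lambda$, the function $u=S_n(f,c)$ satisfies $L_ku=f$, $Bu=ac$, and*
$$
k^2\|u\|+k\|\Lambda u\|\le C\big(\|f\|+k^2|c|\big). \tag{3.6}
$$
*The constant $C$ does not depend on $n$.*

*Proof.* The constant function $c$ satisfies $Bc=ac$ and $L_kc=(k^2-W)c$. Subtracting it, we may assume $c=0$.

The form $Q_k=Q_\lambda+(k-\lambda)\big((k+\lambda)I+V\big)$ is coercive on $H$. The Lax–Milgram theorem and Lemma 3 give a solution $u$, linear in $f$, with $\|u\|_Z\le C_k\|f\|$. This settles the finitely many $n$ with $k^2<2\|W\|$.

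Let $k^2\ge2\|W\|$. After a change of sign, $u(z_0)=\|u\|$ for some $z_0\in[0,R]$. We claim that
$$u'(z_0)=0\qquad\text{and}\qquad\Lambda u(z_0)\le0.$$
The first claim is clear if $0<z_0<R$, and follows from (2.1) if $z_0=0$. If $z_0=R$, it follows from $0\le Ru'(R)=-au(R)\le0$. If the second claim failed, $z^4u'$ would be strictly increasing near $z_0$ and zero at $z_0$. Then $u>u(z_0)$ at nearby points, which is impossible.

Evaluating the first line of (3.1) at $z_0$ now gives $k^2\|u\|\le2\|f\|$. Next, (3.2) gives $k\|u'\|\le C\|f\|$. The first line of (3.1) then gives $k\|\Lambda u\|\le C\|f\|$. ∎

## 4. The series

Let $\mathcal A$ be the Banach algebra of series
$$f=\sum_{n\ge0}f_n(z)e^{n\lambda t},\qquad f_n\in C[0,R],\qquad \|f\|_{\mathcal A}=\sum_n\|f_n\|<\infty .$$
Each such series is a continuous function on $[0,R]\times(-\infty,0]$, and this function determines the coefficients. Let $\mathcal A_j$ be the closed subspace of series with $f_n=0$ for $n<j$. Then $\mathcal A_1\mathcal A_1\subset\mathcal A_2$.

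Let $\mathcal U$ be the Banach space of series $u=\sum_{n\ge1}u_ne^{n\lambda t}$ with $u_n\in Z$ and
$$
\|u\|_{\mathcal U}=\sum_{n\ge1}\big((n\lambda)^2\|u_n\|+n\lambda\|\Lambda u_n\|\big)<\infty .
$$
By (2.1), the map $\mathbf j:\mathcal U\to(\mathcal A_1)^7$ is bounded.

Suppose $\Phi$ is a power series in seven variables that converges near $0$ and has no terms of degree $0$ or $1$. Estimating its monomials in the algebra $\mathcal A$, we see that for small $\eta$ and $\|u\|_{\mathcal U},\|\bar u\|_{\mathcal U}\le\eta$,
$$
\Phi(\mathbf ju)\in\mathcal A_2,\qquad
\|\Phi(\mathbf ju)-\Phi(\mathbf j\bar u)\|_{\mathcal A}\le C\eta\,\|u-\bar u\|_{\mathcal U}. \tag{4.1}
$$
This applies to $N_0,N_1,N_2$, to $h(u)$, and to
$$\partial_t^2h(u)=h'(u)u_{tt}+h''(u)u_t^2 .$$
Since $g,P_0\in\mathcal A$, it also holds for $N$.

For small $u\in\mathcal U$ we may therefore write
$$N(u)=\sum_{n\ge2}f_ne^{n\lambda t},\qquad h(u(R,t))=\sum_{n\ge2}c_ne^{n\lambda t}.$$
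Rescale $\phi$ so that $\|\phi e^{\lambda t}\|_{\mathcal U}=1$. For small $\kappa>0$, define
$$\Psi(u)=\kappa\phi\,e^{\lambda t}+\sum_{n\ge2}S_n(f_n,c_n)\,e^{n\lambda t}.$$
Sum (3.6) over $n$ and use (4.1). For $\|u\|_{\mathcal U},\|\bar u\|_{\mathcal U}\le2\kappa$, this gives
$$
\begin{aligned}
\|\Psi(u)-\Psi(\bar u)\|_{\mathcal U}
&\le C\|N(u)-N(\bar u)\|_{\mathcal A}+C\|\partial_t^2h(u)-\partial_t^2h(\bar u)\|_{\mathcal A}\\
&\le C\kappa\|u-\bar u\|_{\mathcal U}.
\end{aligned}
$$
Also $\|\Psi(0)\|_{\mathcal U}=\kappa$. If $C\kappa\le\frac12$, then $\Psi$ is a contraction of the closed ball of radius $2\kappa$ into itself. Let $u$ be its fixed point. We fix $\kappa$ so small that also $|w-1|,|J-1|\le\frac1{20}$. In particular, $|\sigma|\le\rho_0/10$.

Since $\sum\|u_n\|_Z<\infty$, the series can be differentiated in $t$ any number of times for $t<0$. As $u_1=\kappa\phi$, we get
$$
\big\|\partial_t^j(u-\kappa\phi e^{\lambda t})\big\|_Z\le C_je^{2\lambda t}\qquad(t\le-1,\ j\ge0). \tag{4.2}
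$$
By Lemmas 4 and 5, $u$ satisfies (2.5) coefficient by coefficient. Thus (2.2) is a classical solution of (1.1)–(1.2) for all $t<0$.

## 5. Proof of Theorem 2

It remains to bound the functions (1.5)–(1.6).

Let $\mathcal O^i$ be the class of functions $F$ on $(0,R)\times(-\infty,-1]$ such that $\Theta^l\partial_t^jF$ is continuous and bounded by $C_je^{\lambda t}$ for all $0\le l\le i$ and $j\ge0$. This class is closed under $\partial_t$, under products, and under composition with smooth functions that vanish at the origin. By (4.2) and (2.1),
$$u\in\mathcal O^2,\qquad J-1\in\mathcal O^1,\qquad q\in\mathcal O^0 .$$

**One more derivative.** Equation (2.4) can be written as
$$
\mu q_t+\gamma Pq=G,\qquad
G:=w^{-4/3}\Big(u_{tt}-\frac{2u_t^2}{3w}\Big)+3g\,(w^{-4/3}-J^{-\gamma}), \tag{5.1}
$$
where $P=P_0J^{-\gamma}\ge0$. The functions $\Theta g=4\pi\rho_0-3g$ and $\Theta P_0$ are bounded. Hence $G\in\mathcal O^1$, and $P$ and $\Theta P$ are bounded together with all their time derivatives. Since $q\to0$ as $t\to-\infty$,
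$$
q(t)=\frac1\mu\int_{-\infty}^t\exp\Big(-\frac\gamma\mu\int_\tau^tP(s)\,ds\Big)G(\tau)\,d\tau .
$$
Differentiating under the integral sign gives
$$|\Theta q|\le C\int_{-\infty}^t(1+t-\tau)e^{\lambda\tau}d\tau\le Ce^{\lambda t}.$$
Applying $\Theta$ to (5.1) then bounds the time derivatives of $\Theta q$ inductively. Thus $q\in\mathcal O^1$, and so $DJ=Jq/3\in\mathcal O^1$.

**The functions (1.5).** Both $1-r_0/r=1-w^{-1/3}$ and $\xi:=\partial_t^jv/r=w^{-1/3}\partial_t^{j+1}(w^{1/3})$ lie in $\mathcal O^2$. Moreover,
$$4\pi\rho r^3\partial_x=\frac wJ\,\Theta,\qquad 4\pi\rho\,\partial_x(r^2\partial_t^jv)=3\xi+\frac wJ\,\Theta\xi .$$
Since $w/J-1\in\mathcal O^1$, all the functions (1.5) lie in $\mathcal O^0$.

**The functions (1.6).** By (2.3) and $\sigma/\rho_0=1/J-1$, each $F$ in (1.6) is a smooth function of $J-1,J_t,\dots,\partial_t^{j+1}J$ that vanishes at the origin. So $F\in\mathcal O^1$, and $DF\in\mathcal O^1$ by the chain rule. Therefore
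$$4\pi r\partial_xF=w^{1/3}DF\qquad\text{and}\qquad16\pi^2\rho_0\partial_x(r^4\partial_xF)=(3+\Theta)(w^{4/3}DF)$$
lie in $\mathcal O^0$. This proves $Y_m(t)\le C_me^{\lambda t}$ for $t\le-1$.

**Conclusion.** By (2.2) and (4.2),
$$(\sigma/\rho_0,\,v)=\kappa e^{\lambda t}(\sigma_*/\rho_0,\,v_*)+O(e^{2\lambda t})$$
uniformly in $z$. Since $v_*\not\equiv0$, there is $t_0\le-2$ with $v(\cdot,t_0)\not\equiv0$. Moving the origin of time to $t_0$ gives Theorem 2, with $\alpha=\kappa e^{\lambda t_0}$. ∎

## 6. Comparison with the statements of Jang and Tice

**The energy $\mathcal E$.** Suppose $|\sigma|\le\rho_0/10$, so that $\rho$ is comparable to $\rho_0$ and $r$ is bounded. Every integral in the total energy of [10, §4.1] has the form $\int_0^M\omega f^2dx$, where $0\le\omega\le C/\rho_0$ and $f$ is one of the functions (1.5)–(1.6) with $j\le3$. The correspondence is as follows.

| $f$ | Terms of $\mathcal E$ |
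|---|---|
| $1-r_0/r$ | $\mathcal E^{0,r}$, $\mathcal E^{0,r}_b$ |
| $\partial_t^jv/r$ and $\partial_t^j(\sigma/\rho_0)$ | $\mathcal E^{0,v}$, $\mathcal E^{0,\sigma}$, $\mathcal E^2$, $\mathcal E^5$, $\mathcal E^7$, and the four terms with subscript $-1$ |
| the remaining functions in (1.5) | $\mathcal E^{1,v}$, $\mathcal E^3$, $\mathcal E^6$, $\mathcal E^8$, $\mathcal E^{3,v}_{a_2}$ |
| $r\partial_xF$ | $\mathcal E^{1,\sigma}$, $\mathcal E^{1,\sigma}_b$, $\mathcal E^{3,v}_{a_1}$, and the five terms with subscript $a$ |
| $\rho_0\partial_x(r^4\partial_xF)$ | $\mathcal E^4$, $\mathcal E^4_{a_1}$, $\mathcal E^4_{a_2}$ |

Since $\int_0^Mdx/\rho_0=4\pi R^3/3$, it follows that $\mathcal E\le CY_3^2$.

**The linear statements.** Theorems 2.1 and 3.2 of [10] add details to its Theorem 1.1. The variational inequality there follows from $Q_\lambda\ge0$, with test function $z^3u$. The bounds on the mode at the centre, and its weighted integrability, follow from the continuity assertions in Theorem 1. The three squared norms in [10, Theorem 3.2], evaluated at $z^3u$, equal $I[u]$, $V[u]$ and $A[u]+4I(gu,u)$, each divided by $4\pi$. By (3.5), these and $I[u_t]$ are at most $Ce^{2\lambda t}E(0)$.

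We do not reproduce one auxiliary assertion, [10, Theorem 2.1(3)], which says that $(\rho_0\partial_x)^jv_*$ and $(\rho_0\partial_x)^j(\sigma_*/\rho_0)$ have traces at $x=M$ for every $j$. The ODE $L_\lambda\phi=0$ shows that $\phi$ is $C^{j+2}$ up to $z=R$ whenever $\rho_0$ is $C^j$ there, which gives the traces up to the corresponding order.

For all orders, the assertion cannot hold in general. Indeed,
$$(\sigma_*/\rho_0)'=-\tfrac13z\rho_0\Lambda\phi,\qquad
\mu\lambda\,\Lambda\phi(R)=\big(\lambda^2-W(R)-\gamma ag(R)\big)\phi(R).$$
Here $\phi(R)\neq0$, by $B\phi=0$ and ODE uniqueness. Also $\lambda\le C/\delta$, because $\lambda V[\phi]\le\|W\|I[\phi]\le C\delta^{-1}V[\phi]$. So for large $\delta$, the function $|(\sigma_*/\rho_0)'|$ is comparable near $R$ to $\rho_0$, and hence to $(R-z)^{1/(\gamma-1)}$ (see [11]). This exponent is not an integer unless $\gamma=5/4$. The assertion plays no role in Theorems 1 and 2.
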